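\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\code}{\mathsf{code}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\sel}{\mathsf{select}}
\newcommand{\ext}{\mathsf{extend}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Parameterized indexes in compressed space:\\ suffix arrays, DAWGs and a lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

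\begin{document}
\maketitle

\begin{abstract}
Two strings \emph{p-match} if a one-to-one renaming of parameter characters turns one into the other.
The known indexes for p-matching, such as parameterized suffix trees, DAWGs and Burrows--Wheeler transforms (pBWTs), take $\Omega(n)$ bits on a text of length $n$, however repetitive it is.
We give an index whose size is governed by repetitiveness \emph{up to renaming}.
Let the text have $\pi$ distinct parameters, let $\kappa=\pi+1$, and let $\delta=\max_k d_k/k$, where $d_k$ counts the factors of length $k$ up to p-matching.
The index takes $O(\kappa\delta\log\frac{n}{\kappa\delta})$ words.
It counts the occurrences of a prev-encoded pattern of length $m$ in $O(m+\polylog n)$ time.
In polylogarithmic time it reports each occurrence, accesses the parameterized suffix array and its inverse, and performs a step of a bidirectional search or of a walk in the parameterized DAWG.
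An information-theoretic lower bound shows that the factor $\pi$ is necessary and that the space is optimal when $\pi=n^{\Omega(1)}$.
We also prove that the pBWT has $O((\pi+\log n)\,\delta\log\frac{n}{\kappa\delta})$ runs, and that this many words suffice to report each occurrence in constant time.
The index extends to order-preserving and structural matching.
\end{abstract}

\section{Introduction}

In \emph{parameterized matching} (\emph{p-matching})~\cite{Baker93,Baker96}, strings consist of static characters from $\Sigma$ and parameter characters from $\Pi$.
A pattern occurs in a text wherever some one-to-one renaming of its parameters makes it equal to a factor of the text.
Baker introduced the problem to find duplicated program code, where the parameters are identifiers.

Many classical indexes have been adapted to p-matching.
Parameterized suffix trees~\cite{Baker93,Kosaraju95} and suffix arrays~\cite{Fujisato19} take $O(n)$ words on a text of length $n$.
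So does the \emph{parameterized directed acyclic word graph} (\emph{PDAWG}) of Nakashima et al.~\cite{PDAWG}, which also supports bidirectional searches.
Indexes based on the \emph{parameterized Burrows--Wheeler transform} (\emph{pBWT})~\cite{GST17,KimCho21,GST22,Iseri24} reduce the space to $O(n\log(|\Sigma|+|\Pi|))$ bits; see~\cite{Thankachan22} for a survey.
None of these bounds improves when the text is repetitive, although texts full of renamed copies are the very reason for p-matching.

For exact matching, repetitive texts are well understood.
Let $\delta_0$ be the maximum over $k$ of the number of distinct factors of length $k$ divided by $k$.
This measure is at most the size of the LZ77 parse~\cite{KNP23}, and the following are known.
\begin{enumerate}
\item[(1)] The text can be indexed in $O(\delta_0\log\frac{n}{\delta_0})$ words, and essentially no fewer suffice to store it~\cite{KNP23}.
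\item[(2)] The same space supports suffix array queries in polylogarithmic time~\cite{KK23}.
\item[(3)] The BWT has $O(\delta_0\log^2 n)$ runs~\cite{KK20}, and space proportional to the number of runs supports reporting in constant time per occurrence~\cite{GNP20,NT21}.
\end{enumerate}
All three rest on the fact that a match can be cut into pieces that are checked independently.
This fails for p-matching, even if the pieces overlap.
Over parameters, $\mathtt{xyzx}$ and $\mathtt{xyzw}$ p-match on their first three characters and on their last three, but not as a whole.
We are not aware of any earlier index for p-matching whose size is bounded in terms of a measure of repetitiveness.

This paper proves parameterized versions of (1)--(3).
We use the measure $\delta\le\delta_0$ obtained by counting factors up to p-matching.
Let $\pi$ be the number of distinct parameters in the text, let $\kappa=\pi+1$, and fix a constant $\epsilon>0$.

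Firstly, we give an index of
\[
M=O\Bigl(\kappa\delta\log\frac{n}{\kappa\delta}\Bigr)
\]
words that returns any entry of the parameterized suffix array or of its inverse in $O(\log^{4+\epsilon}n)$ time (Theorem~\ref{thm:sa}).
It counts the occurrences of a prev-encoded pattern of length $m$ in $O(m+\log^{5+\epsilon}n)$ time and reports each in $O(\log^{4+\epsilon}n)$ time (Theorem~\ref{thm:match}).
It also simulates the PDAWG and bidirectional searches in polylogarithmic time per step (Corollary~\ref{cor:bidir}).
The query time for the suffix array is that of~\cite{KK23} for static strings.

Secondly, we show that the pBWT has $O((\pi+\log n)\delta\log\frac{n}{\kappa\delta})$ runs (Theorem~\ref{thm:runs}).
With this many words, all $\occ$ occurrences are found in $O(m+\log^{5+\epsilon}n+\occ)$ time.

Thirdly, we prove that for $\delta\ge 8\log\pi$ any index needs $\Omega(\pi\delta\log\frac{n}{\pi\delta}\log\pi)$ bits in the worst case (Theorem~\ref{thm:lower}).
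Thus the factor $\pi$ cannot be avoided, and both upper bounds are tight when $\pi=n^{\Omega(1)}$.
For smaller $\pi$, a gap of $O(\log n/\log\pi)$ remains for the index.

We also obtain compressed indexes for order-preserving matching~\cite{Crochemore16} and structural matching~\cite{Shibuya04} (Theorem~\ref{thm:other}).

The closest earlier work is the compressed suffix array of Kempa and Kociumaka~\cite{KK23}, and we follow its plan.
Suffix array intervals are refined by doubling, using weighted range queries on sampled positions and modular counting in periodic regions.
Our sampling adapts minimizers~\cite{Roberts04} and synchronizing sets~\cite{KK19}, Lemma~\ref{lem:copy} is a form of block tree~\cite{BlockTree,KNP23}, and one case of Theorem~\ref{thm:runs} uses the charging argument of~\cite{KK20}.
The new ingredient is a way to cut p-matches.
At scale $\tau$, cutting is obstructed only by positions whose parameter does not recur within distance $\tau$, and any $\tau$ consecutive positions contain at most $\pi$ of them.
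If the sampling gives these positions top priority, p-matching to the left of a sample becomes exact matching of labels, independent of what lies to the right.
The same device reduces the periodic case to ordinary periodicity, so no periodicity lemma for parameterized strings is needed.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:cut} develops the two basic tools.
Section~\ref{sec:sa} presents the suffix array, and Section~\ref{sec:search} the searches.
Sections~\ref{sec:runs}, \ref{sec:lower} and~\ref{sec:other} treat the pBWT, lower bounds and other matching relations.
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

We work on a word RAM with $\Theta(\log n)$-bit words, each of which can hold a character.
In asymptotic bounds, $\log x$ means $\max\{1,\log_2x\}$.
We write $S[i:j]=S[i]\cdots S[j]$ and $S[i:j)=S[i:j-1]$.

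A \emph{p-string} is a string over $\Sigma\cup\Pi$.
Its \emph{prev-encoding} $\enc{S}$ keeps each static character, and replaces each parameter by the distance to its previous occurrence, or by $\infty$ if there is none.
Two p-strings p-match, written $S\approx S'$, if and only if $\enc{S}=\enc{S'}$~\cite{Baker96}.
Let $\code(S)$ be the last symbol of $\enc{S}$.
Encodings are compared lexicographically under any fixed order of their symbols.
Patterns are given by their prev-encodings, which can be computed in $O(m\log|\Pi|)$ time.

The text is $T[1:n]$. It contains $\pi$ distinct parameters, and $\kappa=\pi+1$.

\begin{defn}[Parameterized substring complexity]
Let $d_k$ be the number of distinct strings $\enc{T[i:i+k)}$ with $1\le i\le n-k+1$.
We define $\delta=\max_{k\ge1} d_k/k$.
\end{defn}

Clearly $1\le\delta\le\delta_0$, and $\delta$ does not change when $T$ is reversed.

\begin{example}
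Let $T$ be a concatenation of $q$ arbitrarily renamed copies of a p-string $F$.
A factor either p-matches a factor of $F$ or crosses one of $q-1$ boundaries.
Hence $\delta(T)\le\delta(F)+q$, even if no two copies are equal as strings.
\end{example}

We extend $T$ to all integer positions with pairwise distinct new static characters, called \emph{pads}, which are smaller than all other symbols.
Let $Z_i=\enc{T[i]T[i+1]\cdots}$, and let $Z_i^m$ be its prefix of length $m$.
The length of the longest common prefix of $Z_i$ and $Z_j$ is $\LCE(i,j)$.
The \emph{parameterized suffix array} $\SA$ lists the positions $i\in[1,n]$ in increasing order of $Z_i$, and $\ISA$ is its inverse.
For $j\in[1,n]$, the set
\[
\Occ_m(j)=\{\,i\in[1,n]\mid \LCE(i,j)\ge m\,\}
\]
occupies an interval of $\SA$.

A \emph{window} is an interval of positions that meets $[1,n]$; we identify it with the factor it spells.
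A \emph{copy} of a window is a window that p-matches it.
A window containing a pad has no copy other than itself.

\subsection{Existing tools}

We use static dictionaries with linear space and constant query time~\cite{FKS84}, and the following facts.
\begin{enumerate}
\item[(T1)] A set of $N$ weighted points in the plane can be stored in $O(N)$ words so that the total weight in an axis-parallel rectangle is found in $O(\log^{2+\epsilon}N)$ time. The structure is built in near-linear time~\cite{Chazelle88}.
\item[(T2)] For a sorted list of $N$ strings, keep only the lengths of the longest common prefixes of neighbors, under a balanced tree of range minima. This takes $O(N)$ words. In $O(\log N)$ time it gives the longest common prefix length of any two entries, or the range of entries that share $m$ first symbols with a given entry.
\item[(T3)] If two intervals of a string have periods $p$ and $p'$ and overlap in at least $p+p'$ positions, their union has period $\gcd(p,p')$. This follows from the theorem of Fine and Wilf~\cite{FW65}.
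\item[(T4)] If a permutation of $[1,n]$ is a translation on each of $r$ intervals that partition $[1,n]$, it can be stored in $O(r)$ words so that, after one binary search, it is iterated in constant time per step~\cite{NT21}.
\end{enumerate}

\section{Cutting and copying parameterized strings}\label{sec:cut}

\subsection{Settled strings}

Deleting the first character of a p-string can change the encoding arbitrarily far to the right.
The next definition describes when it cannot.

\begin{defn}[Settled strings, open positions, labels]
A nonempty p-string is \emph{settled} if its first character is static or occurs in it again.
For $\tau\ge1$, a position $i$ is \emph{$\tau$-open} if $T[i:i+\tau)$ is not settled.
The \emph{label} of $i$ is $\Lambda_\tau[i]=Z_i^\tau$.
\end{defn}

We regard $\Lambda_\tau$ as an ordinary string whose letters are labels.
Sections~\ref{sec:cut} and~\ref{sec:sa} use only the following properties of the encoding.
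\begin{enumerate}
\item[(P1)] $\enc{S}[t]=\code(S[1:t])$, and a static character is encoded by itself. If $S\approx S'$, then $S[i:j]\approx S'[i:j]$ for all $i,j$.
\item[(P2)] If $U$ is settled, then so is every $U'\approx U$, and $\code(UV)=\code(U[2:|U|]\,V)$ for every nonempty $V$.
\item[(P3)] Among any $\tau$ consecutive positions, at most $\pi$ are $\tau$-open.
\end{enumerate}
Property (P1) is clear.
For (P2), the first character of a settled $U$ is never the previous occurrence of a parameter in $V$.
For (P3), two $\tau$-open positions at distance less than $\tau$ hold different parameters.

The following lemma is our rule for cutting a p-match.
Its case $a=1$ is closely related to the order preservation that underlies the pBWT~\cite{GST17,KimCho21}.

\begin{lemma}\label{lem:shift}
Suppose that $\Lambda_\tau[i:i+a)=\Lambda_\tau[j:j+a)$ and that no position in $[i,i+a)$ is $\tau$-open.
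Then $\LCE(i,j)=a+\LCE(i+a,j+a)$, and $Z_i<Z_j$ if and only if $Z_{i+a}<Z_{j+a}$.
\end{lemma}
\begin{proof}
By induction it suffices to treat $a=1$.
The strings $Z_i$ and $Z_j$ agree on their first $\tau$ symbols, so $Z_{i+1}$ and $Z_{j+1}$ agree on their first $\tau-1$ symbols by (P1).
For $t\ge\tau$, (P2) gives $Z_i[t+1]=Z_{i+1}[t]$ and $Z_j[t+1]=Z_{j+1}[t]$.
Thus the first mismatch moves one step to the left and keeps its two symbols.
\end{proof}

\begin{example}
For $\tau=3$ and parameters $\mathtt{x},\mathtt{y},\mathtt{z},\mathtt{w}$, the first positions of $\mathtt{xyzx}$ and $\mathtt{xyzw}$ have the same label but are open.
Deleting them destroys the mismatch.
The first positions of $\mathtt{xyxy}$ and $\mathtt{xyxw}$ are not open.
Their encodings $\infty\infty22$ and $\infty\infty2\infty$ become $\infty\infty2$ and $\infty\infty\infty$, which differ in the same way.
\end{example}

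\subsection{Copying windows into a small region}

Let $k_0$ be the least power of two with $k_0\ge4\kappa$.
The \emph{levels} are the powers of two $k$ with $k_0\le k\le Cn$, where the constant $C$ is large enough for all uses below.
Put $b_k=\min\{\delta,n/k\}$, and note that $b_k=\Omega(1)$.
There are $O(\log\frac{n}{\kappa\delta})$ levels up to $n/\delta$, and beyond them $b_k$ decreases geometrically. Hence
\begin{equation}\label{eq:sum}
\sum_k b_k=O\Bigl(\delta\log\frac{n}{\kappa\delta}\Bigr).
\end{equation}
We may therefore spend $O(\kappa b_k)$ words on level $k$ and stay within $O(M)$ words.

A window is \emph{leftmost} if none of its copies starts earlier.
Let $R_k$ be the union of the leftmost windows of length $2k$.
An \emph{aligned interval} of length $k$ has the form $[xk,(x+1)k)$ for an integer $x$.

\begin{lemma}\label{lem:cover}
For every level $k$, the set $R_k$ meets $O(b_k)$ aligned intervals of length $k$.
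\end{lemma}
\begin{proof}
The bound $O(n/k)$ is trivial.
Let $k'=2k$, and suppose that $[xk',(x+1)k')$ meets a leftmost window of length $k'$.
This window is contained in each of the $k'$ windows of length $4k'$ that start in $((x-2)k',(x-1)k']$.
By (P1), these are leftmost too.
Except for $O(1)$ values of $x$ they lie inside $[1,n]$, where there are only $d_{4k'}\le4k'\delta$ leftmost windows of that length.
Different values of $x$ give different windows, so there are at most $4\delta+O(1)$ values of $x$.
\end{proof}

\begin{lemma}\label{lem:copy}
With $O(b_k)$ words for each level $k$, we can do the following for a window of length at most $k$.
If it lies inside $R_{2k}$, we find a copy of it inside $R_k$ in $O(1)$ time.
In general, we find a copy of it inside $R_k$ in $O(\log n)$ time.
\end{lemma}
\begin{proof}
For each window $[xk,xk+2k)$ that meets $R_{2k}$, store the start of its leftmost copy in a dictionary.
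By Lemma~\ref{lem:cover} there are $O(b_k)$ entries.
A window of length at most $k$ inside $R_{2k}$ is contained in one of these windows, and we shift it into the leftmost copy.

At the top level $K\ge n$, every window of length $2K$ contains a pad and is leftmost.
So every window of length at most $K$ lies inside $R_K$, and we descend from there.
\end{proof}

\section{Compressed parameterized suffix arrays}\label{sec:sa}

Fix a level $\tau$ and let $\ell=3\tau$.
We write $\Lambda$ for $\Lambda_\tau$ and say \emph{open} for $\tau$-open.
Our goal is to pass from prefixes of length $\ell$ to prefixes of length $2\ell$ by three operations.
The first two also receive the number $c=|\Occ_\ell(j)|$.
\begin{itemize}
\item $\rk(j)$ returns the number of $i\in\Occ_\ell(j)$ with $Z_i^{2\ell}<Z_j^{2\ell}$, together with $|\Occ_{2\ell}(j)|$.
\item $\sel(j,t)$ returns some $i\in\Occ_\ell(j)$ for which $Z_i^{2\ell}$ is the $t$-th smallest of these $c$ prefixes, counted with multiplicity.
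\item $\ext(j,j')$, for $j'\in\Occ_\ell(j)$, returns $\min\{\LCE(j,j'),2\ell\}$.
\end{itemize}
The specifications depend on a position $j$ only through $Z_j^{2\ell}$.
Each operation therefore starts by applying Lemma~\ref{lem:copy}, after which we may assume that $[j,j+2\ell)\subseteq R_{8\tau}$, and likewise for $j'$.

\subsection{Anchors}

The \emph{block} at $s$ is the string of labels $\Lambda[s:s+\tau)$.
It is \emph{periodic} if it has a period at most $\tau/3$.
A position $s$ is a \emph{border} if exactly one of the blocks at $s$ and $s+1$ is periodic.
Let $\rho$ number the distinct blocks at positions in $[1,n+\tau]$ by $1,2,\dots$ in some order.
The \emph{priority} of a position $s\in[1,n+\tau]$ is
\[
\begin{cases}
0 & \text{if $s$ is open or a border,}\\
\rho(\Lambda[s:s+\tau)) & \text{otherwise, if the block at $s$ is not periodic,}\\
\infty & \text{otherwise.}
\end{cases}
\]

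\begin{defn}[Anchors]
A position $j\in[1,n]$ is \emph{anchorless} if all of $[j,j+\tau]$ has priority $\infty$.
Otherwise, its \emph{anchor} is the leftmost position of minimum priority in $[j,j+\tau]$.
\end{defn}

The priority of $s$ is determined by $Z_s^{2\tau}$. Two consequences follow.
\begin{enumerate}
\item[(A1)] The string $Z_j^\ell$ determines whether $j$ has an anchor, and the offset $a\in[0,\tau]$ of the anchor $j+a$.
\item[(A2)] If $j+a$ is the anchor of $j$, then no position in $[j,j+a)$ is open.
\end{enumerate}

\begin{lemma}\label{lem:sparse}
Any $\tau$ consecutive positions contain $O(1)$ borders.
If $\rho$ is uniformly random, they contain $O(\kappa)$ anchors in expectation.
\end{lemma}
\begin{proof}
Suppose that $s<s'\le s+\tau/3$ are borders whose blocks are periodic.
These blocks overlap in at least $2\tau/3$ positions, so their union has a period at most $\tau/3$ by (T3).
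The union contains the block at $s+1$, which is not periodic, a contradiction.
The other kind of border is symmetric.
Together with (P3), this bounds the number of anchors of priority $0$ by $O(\kappa)$.

Now let $s$ be the anchor of $j$ and have positive priority.
Then $[j,j+\tau]$ contains no border and no open position, so all blocks at these positions are non-periodic and are compared by $\rho$.
With $h=\lfloor\tau/3\rfloor$, one of $[s-h,s]$ and $[s,s+h]$ is contained in $[j,j+\tau]$.
The blocks at the positions of this interval are distinct, because two equal blocks at distance at most $h$ would be periodic.
Thus $s$ has the least value of $\rho$ in one of two fixed sets of $h+1$ distinct blocks.
This has probability at most $2/(h+1)\le6/\tau$.
\end{proof}

By Lemmas~\ref{lem:cover} and~\ref{lem:sparse}, we can fix $\rho$ so that $R_{8\tau}$ contains $O(\kappa b_\tau)$ anchors.
The positions having a given anchor form an interval, and we store this interval for every anchor in $R_{8\tau}$.
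A binary search then finds the anchor of the query position $j$, or shows that $j$ is anchorless.

\subsection{Refinement at positions with anchors}

\begin{lemma}\label{lem:anchored}
With $O(\kappa b_\tau)$ words, for positions that have anchors, $\rk$ takes $O(\log^{2+\epsilon}n)$ time, $\sel$ takes $O(\log^{3+\epsilon}n)$ time, and $\ext$ takes $O(\log n)$ time.
\end{lemma}
\begin{proof}
The \emph{context} of an anchor $s$ is the window $[s-\tau,s+6\tau)$.
Group all anchors of the text into classes with p-matching contexts.
By (A1), a copy of the context of an anchor is again the context of an anchor.
So by Lemma~\ref{lem:copy} every class has a member in $R_{8\tau}$, and there are $O(\kappa b_\tau)$ classes.

A class determines the \emph{left string} $\Lambda[s-1]\Lambda[s-2]\cdots\Lambda[s-\tau]$ and the \emph{right string} $Z_s^{6\tau}$.
We make it a point whose coordinates are its ranks in the sorted lists of left and right strings, with ties broken arbitrarily.
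Its weight is the number of its members, and it stores one member.
We build (T1) on the points and (T2) on both lists.
Each anchor in $R_{8\tau}$ stores a pointer to its point.

Let $s=j+a$ be the anchor of $j$.
We claim that $i\mapsto i+a$ is a bijection from $\Occ_\ell(j)$ onto the set of anchors $s'$ with
\begin{equation}\label{eq:rect}
\Lambda[s'-a:s')=\Lambda[s-a:s)\qquad\text{and}\qquad \LCE(s',s)\ge\ell-a.
\end{equation}
If $i\in\Occ_\ell(j)$, then $i+a$ is an anchor by (A1), and \eqref{eq:rect} holds by (P1).
Conversely, \eqref{eq:rect}, (A2) and Lemma~\ref{lem:shift} give $\LCE(s'-a,j)\ge\ell$.
Since pads are unique, $s'-a$ lies in $[1,n]$.
This proves the claim.

Condition \eqref{eq:rect} describes a rectangle $X\times Y$, which (T2) finds from the point of $s$.
By Lemma~\ref{lem:shift}, the strings $Z_i^{2\ell}$ for $i\in\Occ_\ell(j)$ compare as the strings $Z_{i+a}^{2\ell-a}$ do.
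Let $Y'\subseteq Y$ be the range of right strings that share $2\ell-a$ symbols with that of $s$.

For $\rk$, return the weight of the part of $X\times Y$ below $Y'$, and the weight of $X\times Y'$.
For $\sel$, find by binary search the least $y$ such that $X\times[\min Y,y]$ has weight at least $t$.
The unique point with ordinate $y$ lies in the rectangle, and we return its stored member minus $a$.
For $\ext$, the anchor of $j'$ is $j'+a$. Add $a$ to the longest common prefix length of the two right strings, and cap the result at $2\ell$.
\end{proof}

\subsection{Refinement at anchorless positions}

A \emph{stretch} is an interval $[b,f)$ of $\Lambda$ of length greater than $2\tau$ that contains no open position, has smallest period $p\le\tau/3$, and cannot be extended with period $p$ in either direction.
Labels containing pads are unique, so stretches lie inside $[1,n]$.

If $j$ is anchorless, the blocks at $j,\dots,j+\tau+1$ are all periodic.
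By (T3), $\Lambda[j:j+2\tau]$ then has a period at most $\tau/3$.
Its first period contains no open position, and openness depends only on the label.
Hence it extends to a unique stretch.
Conversely, every position in $[b,f-2\tau)$ is anchorless for every stretch $[b,f)$.

The \emph{root} of a stretch is the least rotation of its first $p$ labels.
The \emph{phase} of a position in $[b,f]$ is its distance modulo $p$ from the start of an occurrence of the root in the stretch.
A stretch is \emph{falling} if $\Lambda[f]<\Lambda[f-p]$, and \emph{rising} otherwise.
An anchorless position $j$ inherits the root and the direction of its stretch, and its \emph{gap} is $f-j>2\tau$.
By (T3), $\Lambda[j:j+2\tau]$ has smallest period $p$.
So this string determines the root and the phase of $j$, and conversely.

\begin{lemma}\label{lem:order}
If $j$ is anchorless, then $\Occ_\ell(j)$ is the set of anchorless positions with the same root and phase as $j$.
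Let $i,i'$ be two of them, with gaps $g\le g'$, in stretches that end at $f$ and $f'$.
\begin{enumerate}
\item If $g<g'$, then $\LCE(i,i')=g+\tau-1$, and $Z_i<Z_{i'}$ if and only if $i$ is falling.
\item If $g=g'$, then $\LCE(i,i')=g+\LCE(f,f')\ge g+\tau-1$, and $Z_i<Z_{i'}$ if and only if $Z_f<Z_{f'}$.
If moreover $i$ is falling and $i'$ is rising, then $Z_i<Z_{i'}$ and $\LCE(i,i')=g+\tau-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The string $Z_j^\ell$ determines $\Lambda[j:j+2\tau]$.
Conversely, if $\Lambda[i:i+2\tau]=\Lambda[j:j+2\tau]$, then Lemma~\ref{lem:shift} with $a=2\tau$ gives $\LCE(i,j)\ge3\tau$.
This proves the first statement.

For the two items, apply Lemma~\ref{lem:shift} with $a=g$.
It remains to compare $Z_f$ with $Z_{i'+g}$.
They agree on $\tau-1$ symbols by (P1), since $\Lambda[f-1]=\Lambda[i'+g-1]$.
If $g<g'$, then $\Lambda[i'+g]=\Lambda[f-p]\ne\Lambda[f]$, which gives item~1.
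If $g=g'$, then $i'+g=f'$.
When $i$ is falling and $i'$ is rising, we have $\Lambda[f]<\Lambda[f-p]=\Lambda[f'-p]<\Lambda[f']$.
\end{proof}

Thus $\SA$ lists $\Occ_\ell(j)$ as follows: first the falling positions by increasing gap, then the rising positions by decreasing gap, with ties ordered by $Z_f$.
The positions with gap greater than $5\tau$ all have the same prefix of length $2\ell=6\tau$.
A position with gap at most $5\tau$ can share this prefix only with positions of the same gap and direction.

\begin{lemma}\label{lem:anchorless}
With $O(b_\tau)$ words, the time bounds of Lemma~\ref{lem:anchored} also hold for anchorless positions.
\end{lemma}
\begin{proof}
\emph{The structure.}
If a stretch ends at $f$, then $f-\tau$ is a border.
Indeed, if the block at $f-\tau+1$ were periodic, (T3) would extend the stretch.
So any $\tau$ consecutive positions contain $O(1)$ ends of stretches.

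Group the stretches into classes with p-matching contexts $[f-6\tau,f+6\tau)$.
The encoding of such a context determines that $f$ ends a stretch.
It also determines the root, the direction, the phase $u$ of $f$, the capped length $L=\min\{f-b,6\tau\}$, and the right string $Z_f^{6\tau}$.
Every class has a member that ends in $R_{16\tau}$, so there are $O(b_\tau)$ classes.

A class stores its number $w$ of members and one member; roots are stored as integer names.
It becomes a point of weight $w$.
The abscissa is its rank by (root, direction, $u$, $L$), and the ordinate is its rank by right string.
We build (T1) on the points and (T2) on the right strings.

The intervals $[b,f-2\tau)$ are disjoint, and only $O(b_\tau)$ of them meet $R_{8\tau}$.
We store those with pointers to their classes.
A binary search now gives the class, the phase $x$ and the gap of the query position $j$.

\emph{Counting by gap.}
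Fix the root of $j$ and a direction.
A stretch contains an anchorless position of phase $x$ and gap $g$ if and only if $2\tau<g\le f-b$ and $g\equiv u-x\pmod p$.
So for $g\le6\tau$, the members of $\Occ_\ell(j)$ with this direction and gap $g$ correspond to the stretches with $u\equiv x+g\pmod p$ and $L\ge g$.
Their classes form a range $X_g$ of abscissas, found by binary search.
For $2\tau\le G\le6\tau$, the number of members with this direction and gap at most $G$ is
\[
N(G)=\sum w\left(\left\lfloor\frac{\min\{G,L\}-u+x}{p}\right\rfloor-\left\lfloor\frac{2\tau-u+x}{p}\right\rfloor\right),
\]
where the sum is over the classes with this root and direction.

Separate the classes with $L\le G$ from the others.
Then $N(G)$ is a signed combination of three sums $\sum w\lfloor(v+y)/p\rfloor$.
In each of them, $L$ ranges over an interval, $v$ is $L-u$ or $-u$, and $y$ depends only on the query.
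With $[\cdot]$ denoting an indicator, we have
\[
\lfloor(v+y)/p\rfloor=\lfloor v/p\rfloor+\lfloor y/p\rfloor+\bigl[\,v\bmod p\ge p-(y\bmod p)\,\bigr].
\]
The first two terms are summed by prefix sums in the order of $L$.
The third is summed by (T1) on the points $(L,\,v\bmod p)$.
Hence $N(G)$ is computed in $O(\log^{2+\epsilon}n)$ time with $O(b_\tau)$ words in total.
We write $N^\downarrow$ and $N^\uparrow$ for the falling and rising counts.

\emph{The operation $\rk$.}
Let $g$ be the gap of $j$.
If $g>5\tau$, return $N^\downarrow(5\tau)$ and $c-N^\downarrow(5\tau)-N^\uparrow(5\tau)$.
Otherwise, let $Y'$ be the range of right strings that share $2\ell-g$ symbols with that of the stretch of $j$.
Then $|\Occ_{2\ell}(j)|$ is the weight of $X_g\times Y'$.
If $j$ is falling, the number of smaller prefixes is $N^\downarrow(g-1)$ plus the weight in the columns $X_g$ below $Y'$.
If $j$ is rising, the number of larger prefixes is $N^\uparrow(g-1)$ plus the weight in the columns $X_g$ above $Y'$, and we subtract this number and $|\Occ_{2\ell}(j)|$ from $c$.

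\emph{The operation $\sel$.}
If $t\le N^\downarrow(6\tau)$, find by binary search the least $G$ with $N^\downarrow(G)\ge t$.
A second binary search finds the point in the columns $X_G$ at which the weight, accumulated from below, reaches $t-N^\downarrow(G-1)$.
Return $f-G$ for the stretch stored at this point.
The case $t>c-N^\uparrow(6\tau)$ is symmetric.

In the remaining case, the $t$-th position has gap greater than $6\tau$, and any member of $\Occ_\ell(j)$ with gap greater than $5\tau$ is a valid answer.
The stretch of the $t$-th position contains a member with gap in $(5\tau,5\tau+p]$.
So $N^\downarrow(6\tau)>N^\downarrow(5\tau)$ or $N^\uparrow(6\tau)>N^\uparrow(5\tau)$.
Accordingly, we run one of the previous cases with $t=N^\downarrow(6\tau)$ or with $t=c-N^\uparrow(6\tau)+1$.

\emph{The operation $\ext$.}
Apply Lemma~\ref{lem:order} to the two gaps. If they are equal, compare the right strings by (T2).
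\end{proof}

\subsection{Queries and construction}

\begin{theorem}\label{thm:sa}
There is a data structure of $O(\kappa\delta\log\frac{n}{\kappa\delta})$ words that returns $\SA[t]$ in $O(\log^{4+\epsilon}n)$ time, $\ISA[j]$ in $O(\log^{3+\epsilon}n)$ time, and $\LCE(i,j)$ in $O(\log^2n)$ time.
It can be built from $T$ in $O(n\polylog n)$ expected time.
\end{theorem}
\begin{proof}
Let $\ell_0=3k_0$.
There are at most $d_{\ell_0}+\ell_0=O(\kappa\delta)$ distinct strings $Z_j^{\ell_0}$ with $j\in[1,n]$.
We keep them as a sorted list with (T2), storing for each its $\SA$ interval and one position.
Each of the $O(\kappa\delta)$ text positions in $R_{4k_0}$ points to its entry, so Lemma~\ref{lem:copy} finds the entry of any position.
We add the structures of Lemmas~\ref{lem:anchored} and~\ref{lem:anchorless} for $\tau=k_0,2k_0,\dots$ until $6\tau\ge n$.
The space bound follows from \eqref{eq:sum}.

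For $\SA[t]$, take the entry whose interval contains $t$.
Let $j$ be its stored position and $c$ the size of the interval, and make $t$ relative to the interval.
At each level, replace $j$ by $\sel(j,t)$ and call $\rk(j)$.
Subtract its first output from $t$, and let $c$ be its second output.
After the last level, $c=1$ and $j$ is the answer.

For $\ISA[j]$, add the first outputs of $\rk(j)$ over all levels to the start of the initial interval.
For $\LCE(i,j)$ with $i\ne j$, start with (T2) on the initial list, and call $\ext$ on successive levels until a mismatch appears.
There are $O(\log n)$ levels, which gives the query times.

For the construction, build the parameterized suffix tree of $T$, with $O(n)$ pads on each side, in $O(n\log n)$ time~\cite{Kosaraju95}.
For any length, one traversal names and sorts the encodings of all windows of that length and finds their leftmost copies.
This yields $R_k$, the labels, the right strings and the classes of contexts.
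Ordinary suffix arrays of $\Lambda$ and of its reversal name the blocks and roots and sort the left strings.
The maximal repetitions of $\Lambda$, computable in linear time~\cite{Runs17}, give the periodic blocks and the stretches.
The anchors are sliding-window minima.
We redraw $\rho$ until the number of anchors in $R_{8\tau}$ is at most twice the bound on its expectation, which takes at most two trials on average.
All other steps are sorting and building (T1), (T2) and dictionaries, so each level takes $O(n\polylog n)$ expected time.
\end{proof}

\section{Pattern searches and compressed PDAWGs}\label{sec:search}

\subsection{Parameterized matching}

To compare a pattern with the text, we need to read $\enc{T}$.
An \emph{arc} joins two consecutive occurrences of a parameter, and its length is their distance.
A window and its copies contain arcs at the same offsets.

\begin{lemma}\label{lem:extract}
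With $O(M)$ words, any $m$ consecutive symbols of $\enc{T}$, and hence of any $Z_s$, can be extracted in $O(m+\log^2n)$ time.
\end{lemma}
\begin{proof}
On level $k_0$ we store $\enc{T}[i]$ for all text positions $i\in R_{k_0}$.
On each level $k>k_0$ we store the arcs with both ends in $R_k$ and length in $[k/4,k/2)$, sorted by right end.
The left end of such an arc is $(k/4)$-open.
By (P3), $O(\kappa)$ of them end in any aligned interval of length $k$, so there are $O(\kappa b_k)$ in total.
A dictionary points to the data of each aligned interval.

Let $I\subseteq[1,n]$ be the requested interval.
On level $k$, call an aligned interval $[z,z+k/2)$ that meets $I$ a \emph{piece}, and associate with it the window $[z-k/2,z+k/2)$.
This window is contained in the window of the enclosing piece on level $2k$.
Going down the levels, Lemma~\ref{lem:copy} therefore gives a copy of it inside $R_k$ in constant time per piece.

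Every arc shorter than $k/2$ that ends in the piece lies inside the window.
So we read from the copy all arcs with length in $[k/4,k/2)$ that end in the part of the piece within $I$.
On level $k_0$ we read instead the static characters and all arcs shorter than $k_0/2$.
Positions that receive no value get $\infty$.

Level $k_0$ takes $O(m)$ time.
A higher level $k\le m$ has $O(m/k)$ pieces, each handled by scanning $O(\kappa)$ arcs, and these costs sum to $O(m)$.
A level $k>m$ has $O(1)$ pieces, each handled by a binary search plus time proportional to the output.
Finally, $Z_s[t]$ is $\enc{T}[s+t-1]$, with numbers at least $t$ replaced by $\infty$.
\end{proof}

\begin{theorem}\label{thm:match}
With $O(\kappa\delta\log\frac{n}{\kappa\delta})$ words, the $\SA$ interval of a pattern $P$ of length $m$, and hence its number of occurrences, is found in $O(m+\log^{5+\epsilon}n)$ time.
Each occurrence is then reported in $O(\log^{4+\epsilon}n)$ time.
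\end{theorem}
\begin{proof}
We run two binary searches on $\SA$, avoiding repeated comparisons in the manner of Manber and Myers~\cite{MM93}.
Keep the probed position $q$ for which the length $h$ of the longest common prefix of $Z_q$ and $\enc{P}$ is largest; initially $h=0$.

For a new probe $s$, compute $\LCE(q,s)$ if $h>0$.
If it is less than $h$, it gives the first mismatch between $Z_s$ and $\enc{P}$, and one extracted symbol decides the comparison.
Otherwise, compare from position $h+1$ on, extracting chunks of doubling length, and update $q$ and $h$.
This takes $O(\log^3n)$ time plus time proportional to the increase of $h$.
The increases sum to at most $m$, and there are $O(\log n)$ probes.
\end{proof}

\subsection{Bidirectional searches and PDAWG transitions}

In a bidirectional search, characters are added at either end of a pattern $P$.
As in~\cite{PDAWG}, an added parameter is specified by the distance to its nearest occurrence in $P$, or by $\infty$ if it is new.
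The nodes of the PDAWG of $T$ are the classes of encoded factors with the same set of end positions.
An edge extends the longest member of a class to the right, and a suffix link removes the first character of its shortest member.

\begin{corollary}\label{cor:bidir}
With $O(\kappa\delta\log\frac{n}{\kappa\delta})$ words, we can maintain the $\SA$ interval of an occurring pattern while characters are added or removed at either end, and detect when an addition leaves no occurrence.
Within the same space, we can follow any edge or suffix link of the PDAWG of $T$.
Each operation takes $O(\log^{5+\epsilon}n)$ time.
\end{corollary}
\begin{proof}
Represent $P$ by its length $m$ and one occurrence $q$.
It suffices to compare the encoding of the new pattern with a given $Z_s$ in $O(\log^2n)$ time, since binary searches on $\SA$ then find the new interval.
For a removal, or an addition on the right, one $\LCE$ query and $O(1)$ extracted symbols suffice.

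Now let the new pattern be $\beta P$.
After its first symbol, $\enc{\beta P}$ equals $\enc{P}$ except at the first occurrence $x$ of the parameter $\beta$ in $P$, if there is one.
After its first symbol, $Z_s$ equals $Z_{s+1}$ except at the distance $y$ from $s$ to the next occurrence of the parameter $T[s]$, if there is one.
We obtain $y$ from Lemma~\ref{lem:extract} applied to the reversed text.
Let $h=\min\{\LCE(q,s+1),m\}$.
If $h<m$, the two encodings differ within their first $h+2$ symbols by (P1).
So the first mismatch, if any, is at one of the positions $1$, $x+1$, $y+1$ and $h+2$, and we inspect these.

For the PDAWG, we index the reversal of $T$.
By the duality of Nakashima et al.~\cite[Section~6]{PDAWG}, a node other than the source corresponds to an interval $[t,t']$ of this suffix array.
Its longest member is the reversal of a prefix of the suffix at $\SA[t]$.
The length of this prefix is $\LCE(\SA[t],\SA[t'])$ if $t<t'$, and the whole suffix length if $t=t'$.
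Following an edge is an addition on the left of this prefix.
Following the suffix link shortens the prefix to the larger of the $\LCE$ values with $\SA[t-1]$ and $\SA[t'+1]$, where a missing neighbor counts as $0$ and length $0$ means the source.
\end{proof}

\section{Runs in the parameterized BWT}\label{sec:runs}

We use the pBWT of Kim and Cho~\cite{KimCho21} in the suffix-based form of~\cite{Iseri24}.
Its entry at rank $\ISA[i]$, for $i\ge2$, is $T[i-1]$ if this character is static.
Otherwise, it is the number of distinct parameters from position $i-1$ up to the next occurrence of $T[i-1]$, or up to the end of $T$ if there is none.
The entry for $i=1$ is a special marker.

Let $\Phi(\SA[t])=\SA[t-1]$ for $t\ge2$, and $\Phi(\SA[1])=\SA[n]$.
Call a position $i$ \emph{regular} if $i$, $\ISA[i]$ and $j=\Phi(i)$ are all at least $2$, and for some $m\ge1$ the strings $T[i-1:i-1+m)$ and $T[j-1:j-1+m)$ are settled and p-match.
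Let $r$ be the number of positions in $[1,n]$ that are not regular.

\begin{lemma}\label{lem:regular}
If $i$ is regular, then $\Phi(i-1)=\Phi(i)-1$, and the pBWT has equal entries at ranks $\ISA[i]-1$ and $\ISA[i]$.
In particular, the pBWT has at most $r$ runs.
\end{lemma}
\begin{proof}
Let $j$ and $m$ be as in the definition.
Lemma~\ref{lem:shift} with $\tau=m$ and $a=1$ gives $Z_{j-1}<Z_{i-1}$.
If $Z_{j-1}<Z_v<Z_{i-1}$ for some $v\in[1,n]$, then $Z_v$ shares their first $m$ symbols, and the same lemma gives $Z_j<Z_{v+1}<Z_i$.
Here $v\ne n$, since $Z_{n+1}$ starts with a pad.
This contradicts $j=\Phi(i)$.
The entry for $i$ is determined by the encoding of any settled string that starts at $i-1$, so it equals the entry for $j$.
\end{proof}

\begin{theorem}\label{thm:runs}
We have $r=O\bigl((\pi+\log n)\,\delta\log\frac{n}{\kappa\delta}\bigr)$.
\end{theorem}
\begin{proof}
Ignore the at most three positions with $i=1$, $\ISA[i]=1$ or $\Phi(i)=1$.
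For another non-regular position $i$, let $j=\Phi(i)$ and $e=\LCE(i,j)$.
If $e<m$, then in $\SA$ order $i$ is the first member of $\Occ_m(i)$, and $j$ is the last member of $\Occ_m(j)$.
So at most $d_{2k_0}+2k_0=O(\kappa\delta)$ positions have $e<2k_0$.
By \eqref{eq:sum}, it suffices to show for each level $\tau$ that $O((\kappa+\log n)b_\tau)$ non-regular positions have $2\tau\le e<4\tau$.

First consider those for which $i-1$ is $\tau$-open.
They have distinct strings $Z_i^{4\tau}$, so no two of the windows $[i-1,i+4\tau)$ p-match.
Copies of these windows inside $R_{8\tau}$ start at distinct $\tau$-open positions.
By (P3) and Lemma~\ref{lem:cover}, there are $O(\kappa b_\tau)$ of them.

For the others, $T[i-1:i-1+\tau)$ is settled.
Since $i$ is not regular, it does not p-match $T[j-1:j-1+\tau)$.
Hence, for every $t\in[\tau,2\tau)$,
\begin{equation}\label{eq:siblings}
T[i:i+t)\approx T[j:j+t)\qquad\text{and}\qquad T[i-1:i+t)\not\approx T[j-1:j+t).
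\end{equation}
Consider the tree whose nodes are the encodings of the windows of length at most $2\tau$ that end in $[1,n]$, with the empty string as its root.
The parent of a node is obtained by deleting the first character of the window; this is well defined by (P1).
The tree has at most $n$ leaves.
Call a node \emph{light} if it has at most half as many leaves below it as its parent.
A path from the root to a leaf contains at most $\log n$ light nodes.

By \eqref{eq:siblings}, the encodings of $T[i-1:i+t)$ and $T[j-1:j+t)$ are distinct siblings.
So $\enc{T[v-1:v+t)}$ is light for some $v\in\{i,j\}$.
We charge the pair $(i,t)$ to the string $S=\enc{T[v+t-2\tau:v+t+4\tau)}$.

The first $2\tau$ symbols of $S$ form a leaf whose ancestor at depth $t+1$ is light.
Thus $S$ is charged for at most $\log n$ values of $t$.
Together, $S$ and $t$ determine $Z_v^{4\tau}$, and $v$ is the first or the last position in $\SA$ with this prefix.
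They therefore leave at most two choices for $i$.

Windows of length $6\tau$ have $O(\tau b_\tau)$ distinct encodings, so there are $O(\tau b_\tau\log n)$ charges in total.
Each $i$ makes $\tau$ charges, so there are $O(b_\tau\log n)$ such positions.
\end{proof}

By Lemma~\ref{lem:regular}, $\Phi$ is a translation on each of $r$ intervals.
After finding the interval of a pattern by Theorem~\ref{thm:match}, we read its last entry and iterate $\Phi$ using (T4), as in the $r$-index~\cite{GNP20,NT21}.

\begin{corollary}
With $O\bigl((\pi+\log n)\,\delta\log\frac{n}{\kappa\delta}\bigr)$ words, all $\occ$ occurrences of a pattern of length $m$ are reported in $O(m+\log^{5+\epsilon}n+\occ)$ time.
\end{corollary}

\section{Lower bounds}\label{sec:lower}

The factor $\pi$ has no counterpart for static strings.
It is needed because the way in which $\pi$ parameters recur can carry $\Theta(\pi\log\pi)$ bits that are invisible in short factors.
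This can happen independently at every scale.

\begin{theorem}\label{thm:lower}
Let $\pi\ge4$, $\Delta\ge8\log_2\pi$ and $\pi\Delta\le n$.
Any representation that can decide whether a given pattern has a p-matching occurrence needs
\[
\Omega\Bigl(\pi\Delta\log\frac{n}{\pi\Delta}\,\log\pi\Bigr)
\]
bits on some text of length $n$ with one static character, at most $\pi$ parameters, and $\delta\le\Delta$.
\end{theorem}
\begin{proof}
Let $q=\lfloor\pi/2\rfloor$, $D=\lfloor\Delta/4\rfloor$ and $H=\lfloor\log_2\frac{n}{Dq}\rfloor$.
Then $D\ge4$ and $H\ge3$.
Take two disjoint sets of $q$ parameters.
Write $DH$ \emph{rounds}, which are arbitrary permutations of the first and of the second set alternately.
Any $q$ consecutive parameters in this sequence are distinct.

Divide the rounds into \emph{parts} $0,\dots,H-1$ of $D$ rounds each.
In part $t$, insert $2^t-1$ copies of the static character $\#$ after every parameter.
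Part $t$ now has length $Dq2^t$, so the total length is less than $n$.
Fill up the text with $\#$.

We bound $d_k$.
The parts with $q2^t\le k$ have total length less than $2Dk$, so fewer than $2Dk$ factors of length $k$ start there.
Any other factor of length $k$ contains at most $q$ occurrences of parameters, all distinct.
Its encoding is therefore determined by the positions of $\#$.
There are at most $k+1$ such encodings with at most one parameter.

A remaining factor has two or more parameters, so it starts in a part $t$ with $k/q<2^t<k$.
There are at most $\log_2q+1$ such parts.
Each contributes at most $2^t<k$ encodings of factors inside it, and fewer than $k$ factors that cross its end.
Altogether,
\[
d_k/k\le2D+2\log_2q+4\le\Delta/2+3\log_2\pi\le\Delta .
\]

A renaming between two of these texts is determined by their first two rounds.
So at least $(q!)^{DH-2}$ of the texts are pairwise not p-matching.
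They need distinct representations, because each of them, used as a pattern, occurs in itself and in none of the others.
Finally, $(DH-2)\log_2(q!)=\Omega(\pi\Delta\log\frac{n}{\pi\Delta}\log\pi)$.
\end{proof}

\begin{remark}
When $\pi=n^{\Omega(1)}$, Theorem~\ref{thm:lower} matches the space of Theorems~\ref{thm:sa} and~\ref{thm:match} up to a constant factor.
It then also shows that Theorem~\ref{thm:runs} is tight.
Indeed, $O(r)$ words store $\Phi$, $\SA[1]$, $T[n]$ and the runs of the pBWT.
These give the pBWT entry of every position, from which $T$ is recovered from right to left up to renaming.
\end{remark}

Theorem~\ref{thm:lower} concerns $\delta$. It says nothing about the larger measure $\delta_0$, for which the text itself can be stored without the factor $\pi$.
The next reduction gives evidence that fast queries still need this factor.

\begin{proposition}\label{prop:disj}
Given $N=s^3$ subsets of $[1,u]$, there is a p-string of length $O(s^6u)$ with $\pi=O(s^2u)$ and $\delta_0=O(s^4u)$ on which one $\LCE$ query decides whether any two given sets are disjoint.
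\end{proposition}
\begin{proof}
Name the sets $S_{\alpha,i}$ with $\alpha\le s$ and $i\le s^2$.
Enumerate the pairs in $[1,s]^2$ as $(\alpha_t,\beta_t)$ for $t\le s^2$.
We use parameters $x_{t,e},y_{t,e},z_{t,e}$ for $e\le u$, and define strings of length $u$ by
\[
A_{i,t}[e]=\begin{cases}x_{t,e}&\text{if }e\in S_{\alpha_t,i},\\ y_{t,e}&\text{otherwise,}\end{cases}
\qquad
B_{j,t}[e]=\begin{cases}x_{t,e}&\text{if }e\in S_{\beta_t,j},\\ z_{t,e}&\text{otherwise.}\end{cases}
\]
Let $A_i=A_{i,s^2}\cdots A_{i,1}$ and $B_j=B_{j,s^2}\cdots B_{j,1}$.
The text lists all $y_{t,e}$ and $z_{t,e}$ once, and then $A_iB_j$ for all $i,j$.
Spelling out each $A_i$ and $B_j$ once and copying it afterwards gives an LZ77 parse of size $O(s^4u)$, which bounds $\delta_0$.

In the factor $A_{i,t}\cdots A_{i,1}B_{j,s^2}\cdots B_{j,t}$, only the index $t$ appears twice.
Hence its $(s^2+1)u$ characters are distinct if and only if $S_{\alpha_t,i}\cap S_{\beta_t,j}=\emptyset$.
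This holds exactly when the factor p-matches a prefix of the text.
\end{proof}

Suppose that $O(\delta_0\pi^{1-\gamma}\polylog n)$ words supported $\LCE$ queries in polylogarithmic time, for a constant $0<\gamma<1$.
Taking $u=N^{\gamma/6}$ would give a disjointness oracle with polylogarithmic query time and $O(N^{2-\gamma/3}\polylog N)$ words.
We know of no such oracle; see~\cite{GKLP17} for the related hardness conjectures.

\section{Order-preserving and structural matching}\label{sec:other}

Two refinements of p-matching also satisfy (P1)--(P3).
In both, static characters are encoded by themselves, and a missing distance is $\infty$.

In \emph{order-preserving matching}~\cite{Crochemore16}, $\Pi$ is ordered and the renaming must be increasing.
Encode a parameter $c$ by two distances.
One leads to the last earlier occurrence of the largest earlier value at most $c$.
The other leads to the last earlier occurrence of the smallest earlier value at least $c$.
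Settled strings are defined as before.
Deleting a first character that recurs in $U$ changes neither the set of values in $U$ nor their last occurrences, so (P2) holds.

In \emph{structural matching}~\cite{Shibuya04}, the parameters come in complementary pairs, which the renaming must respect.
Encode $c$ by the distance to the last earlier occurrence of $c$ or of its complement, with a bit telling which of the two it is.
A string is settled if its first character is static, or if that character or its complement occurs later in it.
Again (P2) holds.

In both cases, induction on the length shows that two strings match if and only if their encodings are equal.
This gives (P1), and (P3) follows as before.

\begin{theorem}\label{thm:other}
For either relation, let $\delta'\le\delta_0$ be the substring complexity with factors counted up to that relation.
There is an index of $O(\kappa\delta'\log\frac{n}{\kappa\delta'})$ words that answers $\SA$, $\ISA$ and $\LCE$ queries for the corresponding encoding within the times of Theorem~\ref{thm:sa}.
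It counts the occurrences of a pattern of length $m$ in $O(m\log^2n+\log^{5+\epsilon}n)$ time, and reports each in $O(\log^{4+\epsilon}n)$ time.
\end{theorem}
\begin{proof}
The data structure of Theorem~\ref{thm:sa} and its query algorithms use only (P1)--(P3), so they apply with $\delta'$ in place of $\delta$.
Below, $R_k$ and copies refer to the new relation.
Since this relation implies p-matching, we have $\delta\le\delta'$.
We can thus also afford the structure of Lemma~\ref{lem:extract} for the prev-encoding.

We store the characters of $T$ on $R_{k_0}$.
For each level $k>k_0$ and each aligned interval of length $k$ that meets $R_k$, we store the first occurrence and the identity of each parameter in the interval.
This takes $O(\kappa b_k)$ words on level $k$.

Given a window of length $m\le n$, let $k$ be the least level with $k\ge m$, and find a copy of the window inside $R_k$.
If $k=k_0$, its characters are stored.
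Otherwise $k<2m$, and the copy lies in at most two aligned intervals.
We extract the prev-encoding on these intervals and propagate the stored identities along the arcs.
In $O(m+\log^2n)$ time we have obtained a string that matches the window, and we encode it in $O(m\log m)$ time.
Binary search on $\SA$ with this comparison gives the bounds.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the parameterized suffix array, the PDAWG and the searches they support fit in $O(\kappa\delta\log\frac{n}{\kappa\delta})$ words with polylogarithmic overhead, and that this space is optimal for polynomially many parameters.
For texts with $\kappa\delta$ close to $n$, the compact indexes of~\cite{GST17,KimCho21} can still be smaller.

The main open question is the exact space complexity for subpolynomial $\pi$, where our upper and lower bounds differ by a factor $O(\log n/\log\pi)$.
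A second question is whether pattern matching alone is possible in $O(\delta_0\polylog n)$ words and time near-linear in $m$.
Proposition~\ref{prop:disj} does not address this, because the factors compared there have length $\Omega(\pi)$.
Finally, our construction reads the whole text.
It would be interesting to build the index directly from a compressed representation, as is possible for static strings~\cite{KK23}.

\end{document}
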